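\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,array}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Dir}{\operatorname{D}}
\newcommand{\Abs}{\operatorname{abs}}
\newcommand{\Tan}{\operatorname{tan}}
\newcommand{\Nor}{\operatorname{nor}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[The Dirichlet-to-Neumann determinant in arbitrary dimension]
{The zeta-determinant of the Dirichlet-to-Neumann operator on forms in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 58J52; Secondary: 58J32, 58J35}
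\keywords{zeta-determinants, Dirichlet-to-Neumann operator, BFK-gluing formula, heat coefficients, curvature tensors}

\begin{abstract}
A formula of Kirsten and Lee relates the zeta-determinants of the Laplacian on $q$-forms with absolute and with Dirichlet boundary conditions to that of the Dirichlet-to-Neumann operator. It contains a local constant $a_0$, which they computed in dimensions $2$ and $3$. We give a closed formula for $a_0$ for every dimension, every degree and every metric. We also write $a_0$ as a finite linear combination of heat coefficients with explicit weights. As applications, we find the optimal order of contact with a product metric which forces $a_0=0$, and we compute the alternating sum over $q$ in every dimension in terms of Chern's boundary integrals. In dimension $4$ we express $a_0$ by curvature tensors for all $q$.
\end{abstract}

\maketitle

\section{Introduction}

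Let $(M,g)$ be a compact, connected, oriented Riemannian manifold of dimension $m=n+1\geq 2$ with non-empty smooth boundary $Y$, and let $u$ be the distance to $Y$. Near $Y$ a $q$-form has the form $\omega=\alpha+du\wedge\beta$ with $\alpha,\beta$ free of $du$, and we put $\omega_{\Tan}=\alpha|_Y$, $\omega_{\Nor}=\beta|_Y$. We write $\Delta^q_{\Abs}$ for the Hodge Laplacian $\Delta^q_M=d\delta+\delta d$ with the absolute boundary condition $\omega_{\Nor}=(d\omega)_{\Nor}=0$, and $\Delta^q_{\Dir}$ for the same operator with the Dirichlet condition $\omega_{\Tan}=\omega_{\Nor}=0$. Throughout, $0\leq q\leq n$.

\begin{definition}[\cite{Ca,RS}]
For $\lambda\geq0$ and $\varphi\in\Omega^q(Y)$, let $\omega=\mathcal P(\lambda)\varphi$ be the solution of $(\Delta_M^q+\lambda)\omega=0$ with $\omega_{\Tan}=\varphi$ and $\omega_{\Nor}=0$. The Dirichlet-to-Neumann operator $Q(\lambda)=Q^q_{\Abs}(\lambda)$ is given by $Q(\lambda)\varphi=-(d\omega)_{\Nor}$.
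\end{definition}

We write $\Det=e^{-\zeta'(0)}$ for the zeta-determinant, and $\Det^*$ when the zero eigenvalues are omitted. Using the method of Burghelea, Friedlander and Kappeler \cite{BFK}, Kirsten and Lee proved the following result. Its first equality is also due to Carron \cite{Ca}.

\begin{theorem}[{\cite[Lemma 2.2, Theorem 2.4]{KL}}]\label{T:KL}
There is a polynomial $P^q$ of degree at most $[n/2]$ such that for $\lambda>0$,
\[
\ln\Det(\Delta^q_{\Abs}+\lambda)-\ln\Det(\Delta^q_{\Dir}+\lambda)=P^q(\lambda)+\ln\Det Q(\lambda).
\]
The number $a_0=a_0^q=P^q(0)$ is the constant term in the expansion of $-\ln\Det Q(\lambda)$ for $\lambda\to\infty$, and
\begin{equation}\label{E:KL}
\ln\Det{}^*\Delta^q_{\Abs}-\ln\Det\Delta^q_{\Dir}=a_0-\ln\det\mathcal S+\ln\Det{}^*Q(0).
\end{equation}
Here $\mathcal S$ is the Gram matrix in $L^2(Y)$ of an orthonormal basis of $\ker\Delta^q_{\Abs}$. If $g$ is a product near $Y$, then $a_0=0$.
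\end{theorem}

To use (\ref{E:KL}) one has to know $a_0$. It is computed in \cite[Theorems 4.3, 4.5]{KL} for $m=2$ and $m=3$. The analogous constant in the gluing formula of \cite{BFK} is known for product collars \cite{Le}, for warped products \cite{KL1}, and for hypersurfaces of dimension $2$ \cite{KL2}. The first few heat invariants of $Q^0_{\Abs}(0)$ were obtained from the symbol recursion in \cite{PS,Li}.

In this paper we determine $a_0$ for all $m$, all $q$ and all metrics. Our main result, Theorem \ref{T:main}, is the formula
\[
a_0=\frac1{(4\pi)^{n/2}}\sum_{l=0}^{n}\sum_{\nu=1}^{n+2l}
\frac{(-1)^{l+\nu}\big(2\psi(\nu)-\psi(1)-\psi(\frac n2+l)\big)}{4^l\,l!\,\nu\,\Gamma(\frac n2+l)}\binom{3n/2}{n-l}\,\Theta_{l,\nu},
\]
where $\psi=\Gamma'/\Gamma$. The number $\Theta_{l,\nu}$ is obtained by applying an explicit differential operator on $Y$ to the $2l$-th power of the distance function and integrating over $Y$. No recursion and no pseudodifferential symbol is left in the formula, and it gives the whole polynomial $P^q$. The model for it is Polterovich's formula \cite{Po} for the heat invariants of a closed manifold, from which we take the idea of testing on powers of the distance (see also \cite{We}).

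We obtain four further results. The product hypothesis in Theorem \ref{T:KL} can be replaced by contact of order $m-1$ with a product, and this order is optimal for all $m$ and $q$ (Corollary \ref{C:van}). The constant $a_0$ is an explicit linear combination of $3n$ heat coefficients of $\Delta_M^q$ (Theorem \ref{T:heat}). The sum $\sum_q(-1)^qa_0^q$ is a weighted sum of the boundary terms of the Gauss--Bonnet--Chern formula, and for flat $M$ it equals $(\psi(\frac m2)-\psi(\frac12))\chi(M)$ (Theorem \ref{T:alt}). Finally, for $m=4$ we express each $a_0^q$ by curvature tensors (Theorem \ref{T:four}). For $m\geq5$ we do not reduce the individual $a_0^q$ to a basis of curvature monomials. In even dimensions such a reduction would contain one for the $m$-th heat coefficient of $\Delta^q_{\Abs}$ minus that of $\Delta^q_{\Dir}$; see the Remark after Theorem \ref{T:main}.

\section{The homogeneous symbol of $Q^q_{\Abs}(\lambda)$}

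In this section we put $\Delta^q_M$ into a normal form near $Y$ and describe the symbol of $Q(\lambda)^{-s}$.

We write $g=du^2+g_u$ on a collar and denote $\partial_u$ by a prime. Let $L=-\nabla\partial_u$ be the shape operator of the level set $Y_u$, so that $L=1$ on the boundary of the unit ball, and let $H=\tr L$. The volume form of $Y_u$ is $J\,dy$ with $J'=-HJ$. For a symmetric endomorphism $X$ of $T^*Y$ we put
\[
\widehat X=\sum_{a,b}X_{ab}\,e^a\wedge\iota_{e_b}-\tfrac12\tr X,\qquad S=\widehat L,
\]
where $\{e_a\}$ is an orthonormal frame.

We identify forms on $Y_u$ with forms on $Y$ by parallel transport along the normal geodesics, followed by multiplication by $J^{1/2}$. This identification is unitary. Let $d_u,\delta_u,\Delta_u$ be the operators on $Y$ which correspond to the differential, the codifferential and the Hodge Laplacian of $Y_u$. The Lie derivative along $\partial_u$ becomes $\partial_u-S$, so that
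\begin{align*}
d(\alpha+du\wedge\beta)&=d_u\alpha+du\wedge\big((\partial_u-S)\alpha-d_u\beta\big),\\
\delta(\alpha+du\wedge\beta)&=\delta_u\alpha-(\partial_u+S)\beta-du\wedge\delta_u\beta .
\end{align*}
The Lie derivative commutes with $d_u$. Hence $d_u'=[S,d_u]$ and $\delta_u'=[\delta_u,S]$, and composing the two operators above gives the following result.

\begin{lemma}\label{L:D}
On pairs $(\alpha,\beta)\in\Omega^q(Y)\oplus\Omega^{q-1}(Y)$ we have $\Delta^q_M=-\partial_u^2+D(u)$, where
\[
D(u)=\begin{pmatrix}\Delta_u+S^2+S'&2[S,d_u]\\ 2[\delta_u,S]&\Delta_u+S^2-S'\end{pmatrix}.
\]
\end{lemma}

Let $\mathcal R(u)$ be the operator which sends $\omega|_{Y_u}$ to $-\omega'|_{Y_u}$, for solutions of $(\Delta^q_M+\lambda)\omega=0$ on the part of $M$ beyond $Y_u$. It is a classical $\Psi$DO with parameter $\lambda$ of weight $2$, with principal symbol $\rho=(|\xi|_{g_u}^2+\lambda)^{1/2}$ (\cite[Section 3]{KL}, cf.\ \cite{LU}). Let $\Pi$ be the projection onto the first component $\alpha$. Differentiating $\omega'=-\mathcal R\omega$ and using the formula for $d$, we get
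\begin{equation}\label{E:Ric}
\mathcal R^2-\mathcal R'=D+\lambda,\qquad Q(\lambda)=\Pi\mathcal R(0)\Pi+S(0).
\end{equation}

In local coordinates and a local frame, let $|\xi|_{g_u}^2+p_1+p_0$ be the symbol of $D$, and put $p_i=0$ for $i<0$ and $D_y=-i\partial_y$. By (\ref{E:Ric}), the symbol $\sum_j\alpha_{1-j}$ of $\mathcal R$ is determined by $\alpha_1=\rho$ and
\begin{equation}\label{E:rec}
2\rho\,\alpha_{1-j}=\alpha_{2-j}'+p_{2-j}-\sum_{\substack{a+b+|\gamma|=j\\ a,b<j}}\frac1{\gamma!}\,\partial_\xi^\gamma\alpha_{1-a}\,D_y^\gamma\alpha_{1-b}\qquad(j\geq1).
\end{equation}
If $\sum_j\widetilde\alpha_{1-j}$ is the symbol of $Q(\lambda)$, the symbol of $(\mu-Q(\lambda))^{-1}$ is given by $r_{-1}=(\mu-\rho)^{-1}$ and
\begin{equation}\label{E:res}
r_{-1-j}=(\mu-\rho)^{-1}\sum_{\substack{a+b+|\gamma|=j\\ b<j}}\frac1{\gamma!}\,\partial_\xi^\gamma\widetilde\alpha_{1-a}\,D_y^\gamma r_{-1-b}.
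\end{equation}
We define, by a contour around $\mu=\rho$ and by meromorphic continuation in $s$,
\[
\sigma_j(s)=\frac1{2\pi i}\oint\mu^{-s}r_{-1-j}\,d\mu,\qquad
c_j(s,y)=\frac1{(2\pi)^n}\int_{T_y^*Y}\tr\sigma_j(s)\big|_{\lambda=1}\,d\xi,
\]
and $c_j(s)=\int_Yc_j(s,y)\,dy$.

We use the following known facts \cite[Appendix]{BFK}, \cite{Se}. For integers $s$, $\sum_j\sigma_j(s)$ is the symbol of the ordinary power $Q(\lambda)^{-s}$. For $\Re s>n$, $c_j(s,y)$ is the coefficient of $\lambda^{(n-j-s)/2}$ in the expansion of the pointwise trace of the kernel of $Q(\lambda)^{-s}$ on the diagonal, so it does not depend on the coordinates or the frame. Let $\mathfrak a_j$ and $\mathfrak b_j$ be the coefficients of $t^{(j-m)/2}$ in the heat traces of $\Delta^q_{\Abs}$ and $\Delta^q_{\Dir}$. Then (2.10), Lemma 2.3 and Theorem 2.8 of \cite{KL} state that
\begin{equation}\label{E:a0}
a_0=c_n'(0),\qquad c_n(0)=2(\mathfrak a_m-\mathfrak b_m)=\zeta_{Q(0)}(0)+\dim\ker Q(0).
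\end{equation}

We now fix $y_0\in Y$, normal coordinates for $g_0$ centred at $y_0$, and an orthonormal frame which is parallel along the geodesics of $Y$ from $y_0$. We call $(y,u)=(0,0)$ the origin. We give the coefficient of $\partial_y^\gamma$ in $D$ the \emph{weight} $2-|\gamma|$ and $S$ the weight $1$, and each derivative in $y$ or $u$ adds $1$ to the weight.

\begin{lemma}\label{L:sym}
At the origin the following statements hold.
\begin{enumerate}
\item $\sigma_j(s)=\sum_{|\beta|\leq2j}A_\beta(s)\,\xi^\beta\rho^{-s-j-|\beta|}$, where each $A_\beta(s)$ is a polynomial in $s$.
\item Each $A_\beta(s)$ is a universal noncommutative polynomial of total weight $j$ in $\Pi$ and the jets of $S$ and of the coefficients of $D$.
\item $c_j(s,y_0)$ is a universal polynomial in the derivatives of the components of $g_u$. Each monomial contains $j$ derivatives, of which an even number are tangential.
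\end{enumerate}
\end{lemma}

\begin{proof}
The recursions produce finite sums of terms $\phi(y,u)\,\xi^\beta\rho^{a}(\mu-\rho)^{-b}$. Call $|\beta|$ minus the order of vanishing of $\phi$ at the origin the excess of such a term. The excess is subadditive for products. The derivative $\partial_\xi$ raises it by at most $1$, and $\partial_u$ by at most $2$. The derivative $\partial_y$ raises it by at most $1$, because $\partial_yg^{ab}$ vanishes at the origin. By (\ref{E:rec}), (\ref{E:res}) and induction, all terms of $\alpha_{1-j}$ and $r_{-1-j}$ have excess at most $2j$. The contour integral replaces $(\mu-\rho)^{-b}$ by $\binom{-s}{b-1}\rho^{-s-b+1}$, and (1) follows from homogeneity.

The same induction gives (2). A jet of weight $w$ is a polynomial in the jets of $g_u$ with $w$ derivatives in each monomial. The coordinate change $y\mapsto-y$ preserves $c_j(s,y_0)$ and multiplies a monomial with $i$ tangential derivatives by $(-1)^i$. This proves (3).
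\end{proof}

If $P$ is a homogeneous polynomial of degree $2i$ and $\mathbb E P$ is its mean for the standard Gaussian measure, then
\begin{equation}\label{E:mom}
\frac1{(2\pi)^n}\int_{\mathbb R^n}\frac{P(\xi)\,d\xi}{(1+|\xi|^2)^{\frac z2+i}}
=\frac{\Gamma(\frac{z-n}2)}{(4\pi)^{n/2}\,\Gamma(\frac z2)}\cdot\frac{\mathbb E P}{z(z+2)\cdots(z+2i-2)} .
\end{equation}
Thus $c_j(s)$ is $\Gamma(\frac{s+j-n}2)/\Gamma(\frac{s+j}2)$ times a rational function of $s$. In particular it is determined by its values at large integers.

\section{The constant term $a_0$ in arbitrary dimension}

In this section we first find the Taylor series of the symbol at $\xi=0$, and then recover the integral over $\xi$ from finitely many of its coefficients.

Put $k=\sqrt\lambda$. For a formal symbol $a=\sum_ja_j(y,\xi,k)$, with $a_j$ homogeneous of degree $e-j$ in $(\xi,k)$, we define
\[
\mathcal Ta=\sum_{j,\beta}k^{e-j-|\beta|}\,\frac1{\beta!}\,(\partial_\xi^\beta a_j)(y,0,1)\,D_y^\beta .
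\]
This is a formal series in $k^{-1}$ whose coefficients are differential operators. By the Leibniz rule, $\mathcal T$ turns composition of symbols into composition of series, and it commutes with $\partial_u$. Hence the image $\mathcal R^\flat$ of the symbol of $\mathcal R$ is a formal solution of the first equation in (\ref{E:Ric}) with leading term $k$. The coefficient of $k$ in that equation shows that $\mathcal R^\flat=k+O(k^{-1})$.

For integers $i_1,\dots,i_p\geq0$ we define the positive integer
\begin{equation}\label{E:C}
C(i_1,\dots,i_p)=\sum_{b}\ \prod_{e=1}^p\binom{i_e+b_e}{i_e},
\end{equation}
where the sum is over the integers $b_1,\dots,b_p$ with $b_p=0$ and $1\leq b_{e-1}\leq i_e+b_e+1$ for $2\leq e\leq p$. With $D^{(i)}=\partial_u^iD|_{u=0}$ we put, for $j\geq2$,
\begin{equation}\label{E:R}
R_j=2^{1-j}\sum_{p=1}^{[j/2]}(-1)^{p-1}\sum_{i_1+\dots+i_p=j-2p}C(i_1,\dots,i_p)\,D^{(i_1)}\cdots D^{(i_p)} .
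\end{equation}
For example, $R_2=\frac12D$, $R_3=\frac14D'$ and $R_4=\frac18(D''-D^2)$.

\begin{lemma}\label{L:R}
$\mathcal R^\flat(0)=k+\sum_{j\geq2}k^{1-j}R_j$.
\end{lemma}

\begin{proof}
Let $F(u)$ be the formal series in $k^{-1}$ which solves $F'=(k-\mathcal R^\flat)F$, $F(0)=1$. By (\ref{E:Ric}), $F''=2kF'+DF$. With $I=\int_0^u$ and $G=(2k-\partial_u)^{-1}=\sum_{i\geq0}(2k)^{-i-1}\partial_u^i$, this says that $F'=-GDF$ and $F=1-IGDF$. Iteration gives
\[
\mathcal R^\flat(0)-k=-F'(0)=\sum_{p\geq1}(-1)^{p-1}\big(GD\,(IGD)^{p-1}1\big)(0).
\]
We compute in Taylor series at $u=0$, using $v_b=u^b/b!$. We have
\[
Dv_b=\sum_{i\geq0}\binom{i+b}{i}D^{(i)}v_{i+b},\qquad
IGv_c=\sum_{b=1}^{c+1}(2k)^{b-c-2}v_b,\qquad (Gv_c)(0)=(2k)^{-c-1}.
\]
Start on the right with $v_{b_p}=1$, and let the $e$-th factor $D$ act on $v_{b_e}$. The indices run over the range in (\ref{E:C}), and the powers of $2k$ multiply to $(2k)^{1-2p-i_1-\dots-i_p}$.
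\end{proof}

We define differential operators on $\Omega^q(Y)$ by
\begin{equation}\label{E:B}
B_1=S(0),\qquad B_j=\Pi R_j\Pi\quad(j\geq2),\qquad
T_{j,\nu}=\sum_{\substack{j_1+\dots+j_\nu=j\\ j_e\geq1}}B_{j_1}\cdots B_{j_\nu}.
\end{equation}
Let $r_y$ be the distance from $y$ in $Y$. For a differential operator $T$, let $[Tr_y^{2l}](y)$ be the endomorphism $v\mapsto T(r_y^{2l}\widetilde v)(y)$ of $\wedge^qT_y^*Y$. Here $\widetilde v$ is the extension of $v$ by parallel transport along the geodesics of $Y$ from $y$.

\begin{theorem}\label{T:cj}
For all $n\geq1$, $j\geq1$ and $0\leq q\leq n$,
\[
c_j(s,y)=\frac{\Gamma(\frac{s+j-n}2)}{(4\pi)^{n/2}}\sum_{l=0}^j\frac{(-1)^l}{4^l\,l!\,\Gamma(\frac{s+j}2+l)}\binom{j+n/2}{j-l}\sum_{\nu=1}^{j+2l}\binom{-s}{\nu}\tr\,[T_{j+2l,\nu}\,r_y^{2l}](y).
\]
\end{theorem}

\begin{proof}
We work at the origin, where $r_{y_0}=|y|$, and put $f(\xi)=\tr\sigma_j(s)|_{\lambda=1}$ and $\Delta_\xi=-\sum_a\partial_{\xi_a}^2$. For integers $s$, Lemma \ref{L:R} and (\ref{E:Ric}) give
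\[
\mathcal T\Big(\sum_i\sigma_i(s)\Big)=k^{-s}\Big(1+\sum_{i\geq1}k^{-i}B_i\Big)^{-s}.
\]
Apply the coefficient of $k^{-s-j-2l}$ to $|y|^{2l}$ and evaluate at $y=0$. On the left only the terms with $|\beta|=2l$ survive, and these come from $\sigma_j$. Therefore
\begin{equation}\label{E:tay}
(\Delta_\xi^lf)(0)=\sum_{\nu=1}^{j+2l}\binom{-s}{\nu}\tr\,[T_{j+2l,\nu}\,r_{y_0}^{2l}](y_0).
\end{equation}
Both sides are polynomials in $s$, so (\ref{E:tay}) holds for all $s$.

Put $a=(s+j)/2$ and let $\Re s$ be large. It remains to prove that
\begin{equation}\label{E:quad}
\int_{\mathbb R^n}f\,d\xi=\pi^{n/2}\,\Gamma(a-\tfrac n2)\sum_{l=0}^j\frac{(-1)^l}{4^l\,l!\,\Gamma(a+l)}\binom{j+n/2}{j-l}(\Delta_\xi^lf)(0).
\end{equation}
Neither side changes if $f$ is replaced by its mean over the orthogonal group. By Lemma \ref{L:sym}(1), this mean is a linear combination of the functions $(1+|\xi|^2)^{-a-i}$ with $0\leq i\leq j$. So we may assume that $f$ is one of them. The function
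\[
\phi(x)=\frac{\Gamma(a+i+x)}{\Gamma(a+i)\,\Gamma(a+x)}
\]
is a polynomial of degree $i\leq j$, and
\[
\int f\,d\xi=\pi^{n/2}\,\Gamma(a-\tfrac n2)\,\phi(-\tfrac n2),\qquad
(\Delta_\xi^lf)(0)=(-4)^l\,l!\binom{-n/2}{l}\Gamma(a+l)\,\phi(l).
\]
Hence (\ref{E:quad}) is the Lagrange formula $\phi(x)=\sum_{l=0}^j\binom xl\binom{j-x}{j-l}\phi(l)$ at $x=-n/2$.
\end{proof}

We take $j=n$ and note that
\[
\frac{\Gamma(\frac s2)}{\Gamma(\frac{s+n}2+l)}\binom{-s}{\nu}
=\frac{2(-1)^\nu}{\nu\,\Gamma(\frac n2+l)}\Big\{1+\frac s2\big(2\psi(\nu)-\psi(1)-\psi(\tfrac n2+l)\big)+O(s^2)\Big\}.
\]
Together with (\ref{E:a0}) this gives the main result.

\begin{theorem}\label{T:main}
Let $m=n+1\geq2$ and $0\leq q\leq n$. With the operators of Lemma \ref{L:D} and (\ref{E:C})--(\ref{E:B}), put
\[
\Theta_{l,\nu}=\int_Y\tr\,[T_{n+2l,\nu}\,r_y^{2l}](y)\,dy .
\]
Then the constant in (\ref{E:KL}) is
\[
a_0=\frac1{(4\pi)^{n/2}}\sum_{l=0}^{n}\sum_{\nu=1}^{n+2l}
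\frac{(-1)^{l+\nu}\big(2\psi(\nu)-\psi(1)-\psi(\frac n2+l)\big)}{4^l\,l!\,\nu\,\Gamma(\frac n2+l)}\binom{3n/2}{n-l}\,\Theta_{l,\nu}.
\]
For $\lambda_0\geq0$, the same formula with $D$ replaced by $D+\lambda_0$ gives $P^q(\lambda_0)$.
\end{theorem}

\begin{proof}
Only the last statement remains. The expansions of $\ln\Det(\Delta^q_{\Abs/\Dir}+\lambda_0+\lambda)$ for $\lambda\to\infty$ have no constant term \cite[(2.7)]{KL}. So $P^q(\lambda_0)$ is the constant term of $-\ln\Det Q(\lambda_0+\lambda)$. This family satisfies (\ref{E:Ric}) with $D+\lambda_0$ in place of $D$, and the argument above applies to it.
\end{proof}

\noindent{\it Remark} : (1) For $m=2$ we have $S=(q-\frac12)\kappa$, where $\kappa$ is the curvature of $Y$. Then $\Theta_{0,1}=\int S$, $\Theta_{1,1}=-\int\kappa$, $\Theta_{1,2}=-2\int S$ and $\Theta_{1,3}=0$. The formula gives $a_0=\frac1{2\pi}(1-2q\ln2)\int_Y\kappa$, which is Theorem 4.3 of \cite{KL}.

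(2) For odd $m$ the weights of the $\Theta_{l,\nu}$ lie in $\pi^{-n/2}\mathbb Q$. For even $m$ we have $\psi(1)-\psi(\frac n2+l)\in2\ln2+\mathbb Q$. By (\ref{E:a0}), $a_0$ is then $2(\mathfrak a_m-\mathfrak b_m)\ln2$ plus a combination of the $\Theta_{l,\nu}$ with weights in $\pi^{-m/2}\mathbb Q$.

\vspace{0.2cm}
We next weaken the product hypothesis in Theorem \ref{T:KL}.

\begin{corollary}\label{C:van}
If $\partial_u^jg_u|_{u=0}=0$ for $1\leq j\leq m-1$, then $a_0=0$. If $m$ is even, it is enough to assume this for odd $j\leq m-1$. For every $m\geq2$ and every $q$ there is a metric with $\partial_u^jg_u|_{u=0}=0$ for $1\leq j\leq m-2$ and $a_0\neq0$.
\end{corollary}

\begin{proof}
Under the first hypothesis, Lemma \ref{L:sym}(3) shows that $c_n(s,y)$ is the same as for the product metric $du^2+g_0$, so $a_0=0$. If $n$ is odd, each monomial of $c_n(s,y)$ has an odd number of normal derivatives. It therefore has a factor with an odd number of them, which proves the second statement.

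For the last statement let $M=T^n\times[0,1]$, where $(T^n,g_0)$ is a flat torus. Let $g_u=(1-2u^n/n!)g_0$ near $u=0$, and let $g$ be a product near $u=1$. At $u=0$ all jets of weight $1,\dots,n-1$ vanish, while $\partial_u^n\rho^2=2|\xi|^2$ and $\partial_u^{n-1}S=q-\frac n2$. So only the linear terms of (\ref{E:rec}) and (\ref{E:res}) contribute, and
\[
\sigma_n(s)=-s\rho^{-s-1}\widetilde\alpha_{1-n}=-s\rho^{-s-1}\Big(\frac{2|\xi|^2}{(2\rho)^{n+1}}+\frac{q-n/2}{(2\rho)^{n-1}}\Big).
\]
By (\ref{E:mom}) and (\ref{E:a0}),
\[
a_0=\binom nq\frac{\vol(T^n)}{2^n(4\pi)^{n/2}\,\Gamma(\frac n2)}\Big\{(2q-n+1)\big(\psi(\tfrac n2)-\psi(1)\big)+\frac2n\Big\}.
\]
For odd $n$ the bracket is either $2/n$ or irrational. For $n=2$ it is $1$. For even $n\geq4$ its first term has absolute value at least $1$. In no case does it vanish.
\end{proof}

\section{Relation between $a_0$ and the heat coefficients}

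In this section we show that $a_0$ is determined by finitely many heat coefficients. For a constant $h\geq0$, let $\Delta_h$ be $\Delta^q_M$ with the Robin type boundary condition
\[
\omega_{\Nor}=0,\qquad(d\omega)_{\Nor}=h\,\omega_{\Tan}.
\]
Then $\Tr e^{-t\Delta_h}\sim\sum_j\mathfrak a_j(h)\,t^{(j-m)/2}$, and each $\mathfrak a_j(h)$ is a polynomial in $h$ \cite{Gi}. We define
\[
\mathfrak h_0=\mathfrak a_m-\mathfrak b_m,\qquad \mathfrak h_i=\text{the coefficient of $h^i$ in }\mathfrak a_{m+i}(h)\quad(i\geq1).
\]
The first step in the next proof is the usual resolvent comparison, as in \cite[Section 2]{KL} and, for Robin conditions, \cite{KL3}.

\begin{lemma}\label{L:h}
For every integer $i\geq0$ we have $c_n(i)=2(-1)^i\,\Gamma(\frac i2+1)\,\mathfrak h_i$.
\end{lemma}

\begin{proof}
The case $i=0$ is (\ref{E:a0}). Green's formula gives $\mathcal P^*f=(d(\Delta^q_{\Dir}+\lambda)^{-1}f)_{\Nor}$. Since $\partial_\lambda\mathcal P=-(\Delta^q_{\Dir}+\lambda)^{-1}\mathcal P$, we get $\partial_\lambda Q=\mathcal P^*\mathcal P$. The difference $(\Delta_h+\lambda)^{-1}f-(\Delta^q_{\Dir}+\lambda)^{-1}f$ has the form $\mathcal P\varphi$, and the boundary condition says that $(Q+h)\varphi=\mathcal P^*f$. For an integer $N>m$ it follows that
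\begin{equation}\label{E:kr}
\Tr\partial_\lambda^{N-1}\big((\Delta_h+\lambda)^{-1}-(\Delta^q_{\Dir}+\lambda)^{-1}\big)
=\Tr\partial_\lambda^{N-1}\big((Q+h)^{-1}\partial_\lambda Q\big).
\end{equation}
Let $i\geq1$. We compare the coefficients of $h^i\lambda^{-N-i/2}$ in the expansions for $\lambda\to\infty$. On the left the coefficient is $(-1)^{N-1}\Gamma(N+\frac i2)\,\mathfrak h_i$.

On the right we expand $(Q+h)^{-1}\sim\sum_{e\geq0}(-h)^eQ^{-e-1}$ in the calculus with parameter. The remainder after $e$ terms contributes $O(\lambda^{(n-e)/2-N})$. By cyclicity of the trace, the term with $h^i$ is $\frac{(-1)^{i-1}}{i}h^i\Tr\partial_\lambda^NQ^{-i}$. The part of $\Tr\partial_\lambda^NQ^{-i}$ of order $\lambda^{-N-i/2}$ is
\[
\partial_\lambda^N\big(c_n(i)\lambda^{-i/2}\big)=(-1)^N\frac{\Gamma(N+\frac i2)}{\Gamma(\frac i2)}\,c_n(i)\,\lambda^{-N-i/2}.
\]
Hence $c_n(i)=(-1)^i\,i\,\Gamma(\frac i2)\,\mathfrak h_i$.
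\end{proof}

We put $\phi(s)=c_n(s)\,\Gamma(\frac{s+3n}2)/\Gamma(\frac s2+1)$. By Theorem \ref{T:cj}, $\phi$ is a polynomial, and the term with indices $(l,\nu)$ has degree $(\nu-1)+(n-l)\leq3n-1$. Interpolation at $0,1,\dots,3n-1$ gives
\[
\phi'(0)=-\big(\psi(3n)-\psi(1)\big)\phi(0)+\sum_{i=1}^{3n-1}\frac{(-1)^{i-1}}{i}\binom{3n-1}{i}\phi(i).
\]
By Lemma \ref{L:h}, $\phi(i)=2(-1)^i\Gamma(\frac{3n+i}2)\mathfrak h_i$. By (\ref{E:a0}), $\Gamma(\frac{3n}2)a_0=\phi'(0)+\frac12(\psi(1)-\psi(\frac{3n}2))\phi(0)$. These equalities prove the following result.

\begin{theorem}\label{T:heat}
For all $m=n+1\geq2$ and $0\leq q\leq n$,
\[
a_0=\Big(3\psi(1)-2\psi(3n)-\psi\big(\tfrac{3n}2\big)\Big)\mathfrak h_0-\sum_{i=1}^{3n-1}\frac2i\binom{3n-1}{i}\frac{\Gamma(\frac{3n+i}2)}{\Gamma(\frac{3n}2)}\,\mathfrak h_i .
\]
\end{theorem}

\noindent{\it Remark} : For $m=2$ and $q=0$, the tabulated Robin coefficients \cite{Gi} are $\mathfrak h_0=0$, $\mathfrak h_1=-\frac1{8\sqrt\pi}\int\kappa$ and $\mathfrak h_2=\frac1{3\pi}\int\kappa$. They give $a_0=\frac1{2\pi}\int\kappa$ once more.

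\section{The alternating sum of the constant terms}

In this section we compute $\sum_q(-1)^qa_0^q$ by the cancellation argument of Patodi \cite{Pa}. Our sign convention is that $R_{abba}$ is a sectional curvature. For $i+2p=n$ we put
\[
\Phi_i=\frac{(4\pi)^{-n/2}}{2^{p+1}\,p!\,\Gamma(\frac i2+1)}\int_Y\sum\delta^{a_1\dots a_n}_{b_1\dots b_n}\prod_{e=1}^pR^M_{a_{2e-1}a_{2e}b_{2e}b_{2e-1}}\prod_{e=2p+1}^nL_{a_eb_e}\,dy,
\]
where the indices are tangential and $\delta$ is the generalized Kronecker symbol. These are the boundary terms of Chern's formula \cite{Ch}: $\chi(M)$ is the integral of the Euler form over $M$ plus $\sum_i\Phi_i$.

We treat all degrees together, so that $D$ is a $2\times2$ matrix of operators on $\wedge T^*Y$. We filter the endomorphisms of $\wedge T_{y_0}^*Y$ by their degree as polynomials in the $e^a\wedge$ and $\iota_{e_a}$. The supertrace $\Str=\sum_q(-1)^q\tr|_{\wedge^q}$ vanishes in degree less than $2n$, and even elements commute modulo lower degree. For $n_{ab}=e^a\wedge\iota_{e_b}$ we have
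\[
\Str\prod_{e=1}^n(-n_{a_eb_e})=\delta^{a_1\dots a_n}_{b_1\dots b_n}.
\]

Write $\Delta_u=\nabla^*\nabla+W$. The connection forms and $S$ have degree at most $2$, and $W$ has degree at most $4$. By Lemma \ref{L:D}, the coefficients of $D$ of order $2$, $1$, $0$ and all their derivatives have degree at most $0$, $2$, $4$ respectively. At the origin the connection forms vanish. There the first order coefficients have degree at most $1$, and the coefficient of order $0$ is the diagonal matrix $U=W+S^2$ modulo degree $3$. Thus a jet of weight $w\geq1$ has degree at most $2w$, and equality can hold only for $S$ and for the coefficient of order $0$, both undifferentiated.

By Lemma \ref{L:sym}(2), we may therefore compute $\Str\sigma_n(s)$ as if $D$ had the constant symbol $|\xi|^2+U$, and as if $S$ and $U$ commuted. The symbol of $Q$ is then $(\rho^2+U)^{1/2}+S$, and
\[
\Str\sigma_n(s)=\rho^{-s-n}\sum_{i+2p=n}\binom{-s}{i}\binom{-(s+i)/2}{p}\Str(S^iU^p).
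\]
From (\ref{E:mom}) and the duplication formula we get
\[
\sum_q(-1)^qc_n(s,y)=(4\pi)^{-n/2}\sum_{i+2p=n}\frac{2^i\,\Gamma(\frac{s+i+1}2)}{i!\,p!\,\Gamma(\frac{s+1}2)}\Str\big((-S)^i(-U)^p\big).
\]
Modulo lower degree, $S=\sum L_{ab}n_{ab}$ and $W=-\frac12\sum R^Y_{abdc}n_{ac}n_{bd}$. The Gauss equation $R^Y_{abdc}=R^M_{abdc}+L_{ac}L_{bd}-L_{ad}L_{bc}$ then gives $-U=\frac12\sum R^M_{abdc}n_{ac}n_{bd}$. Since $2^i\,\Gamma(\frac{i+1}2)\Gamma(\frac i2+1)=i!\,\Gamma(\frac12)$, we obtain
\[
\sum_q(-1)^qc_n(s)=2\sum_{i+2p=n}\frac{\Gamma(\frac{s+i+1}2)\,\Gamma(\frac12)}{\Gamma(\frac{i+1}2)\,\Gamma(\frac{s+1}2)}\,\Phi_i .
\]
Differentiation at $s=0$ yields the following result.

\begin{theorem}\label{T:alt}
In every dimension $m=n+1\geq2$,
\[
\sum_{q=0}^n(-1)^qa_0^q=\sum_{i+2p=n}\Big(\psi\big(\tfrac{i+1}2\big)-\psi\big(\tfrac12\big)\Big)\Phi_i .
\]
If $M$ is flat, the sum is $\big(\psi(\frac m2)-\psi(\frac12)\big)\chi(M)$.
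\end{theorem}

\noindent{\it Remark} : For $m=2$ and $m=3$ the sum is $\frac{\ln2}\pi\int_Y\kappa$ and $\frac1{2\pi}\int_Y\det L$ respectively. Both values agree with Theorems 4.3 and 4.5 of \cite{KL}.

\section{The constant term $a_0$ in $4$ dimensional manifolds}

In this section $n=3$. By Lemma \ref{L:sym}(3), each monomial of $c_3(s,y)$ contains either one or three normal derivatives. Accordingly we write
\begin{equation}\label{E:c3}
c_3(s)=\frac{s\,\Gamma(\frac s2)}{(4\pi)^{3/2}\,\Gamma(\frac z2)}\int_Y\big(f^{(1)}+f^{(3)}\big)\,dy,\qquad z=s+3,
\end{equation}
and we compute the two parts separately. Let $\tau_Y$ be the scalar curvature of $Y$, and put
\[
L_j=\tr L^j,\qquad E=\tfrac12\tau_YH-\langle\Ric^Y,L\rangle,\qquad K=(R^M_{ammb})_{1\leq a,b\leq3},
\]
where $e_m=\partial_u$.

In a frame which diagonalizes $L$, with eigenvalues $\kappa_a$, we have $S=\frac12\sum\kappa_a\epsilon_a$, where $\epsilon_a=2n_{aa}-1$. The dependence on $q$ enters only through the traces $\eta_i=\tr(\epsilon_1\cdots\epsilon_i)$ on $\wedge^q$, which are
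\begin{equation}\label{E:eta}
(\eta_0,\eta_1,\eta_2,\eta_3)=
\begin{cases}(1,-1,1,-1)&q=0\\ (3,-1,-1,3)&q=1\\ (3,1,-1,-3)&q=2\\ (1,1,1,1)&q=3.\end{cases}
\end{equation}
Since $\epsilon_a^2=1$, we have for symmetric $X$ and $\widetilde X$,
\begin{equation}\label{E:tr}
\begin{gathered}
\tr\widehat X=\tfrac12\eta_1\tr X,\qquad
\tr(S\widehat X)=\tfrac14\big(\eta_2H\tr X+(\eta_0-\eta_2)\tr LX\big),\\
\tr S^3=\tfrac18\big(6\eta_3\det L+\eta_1(3HL_2-2L_3)\big).
\end{gathered}
\end{equation}

We first compute $f^{(1)}$. It is the term linear in $\varepsilon$ for the metric $du^2+g_{\varepsilon u}$. Let $V$ be the off-diagonal part of $D$ and $A=(\Delta_u+\lambda)^{1/2}$. In the variable $\varepsilon u$, equation (\ref{E:Ric}) reads $\mathcal R^2-\varepsilon\mathcal R'=A^2+\varepsilon V+O(\varepsilon^2)$. So on the level of symbols $Q=A+\varepsilon(X+S)+O(\varepsilon^2)$, where $AX+XA=A'$. For large integers $s$, cyclicity of the trace gives $\Tr A^{-s-1}X=\frac12\Tr A^{-s-2}A'$. Hence the linear term of the expansion of $\Tr Q^{-s}$ is the expansion of
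\[
-s\Tr(SA^{-s-1})+\frac{s}{2(s+1)}\,\partial_u\Tr A^{-s-1}.
\]
On the diagonal the heat kernel of $\Delta_u$ is $(4\pi t)^{-3/2}(1+t\,\mathfrak e+\cdots)$ with $\mathfrak e=\frac16\tau_Y-W$ \cite{Gi}. Taking the coefficient of $\lambda^{-s/2}$, we get
\[
\int_Yf^{(1)}dy=-\frac{s+1}2\int_Y\tr(S\mathfrak e)\,dy+\frac14\,\partial_u\int_{Y_u}\tr\mathfrak e .
\]
This holds for all $s$, since both sides are rational in $s$. The diagonal part of $W$ is $\frac12\sum_{a<b}R^Y_{abba}(1-\epsilon_a\epsilon_b)$, so that
\[
\tr\mathfrak e=\big(\tfrac14\eta_2-\tfrac1{12}\eta_0\big)\tau_Y,\qquad
\tr(S\mathfrak e)=\eta_1\big(\tfrac1{12}\tau_YH-\tfrac14E\big)+\tfrac14\eta_3E .
\]
The first variation of the total scalar curvature is $\partial_u\int_{Y_u}\tau_Y=-2\int_YE$. Up to a term with integral zero, we obtain
\begin{equation}\label{E:f1}
f^{(1)}=\tfrac1{24}\eta_0E+(s+1)\eta_1\big(\tfrac18E-\tfrac1{24}\tau_YH\big)-\tfrac18\eta_2E-\tfrac18(s+1)\eta_3E .
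\end{equation}

We next compute $f^{(3)}$. It contains no tangential derivatives, so we may assume that $g_u$ does not depend on $y$. Symbols are then composed pointwise, and the symbol of $[S,d_u]$ is $i(L\xi)\wedge$. We put
\[
x=\frac{\rho'}\rho=\frac{\langle L\xi,\xi\rangle}{\rho^2},\qquad
\theta=\frac{\sigma(V)}{2\rho},\qquad
N=\Pi\theta^2\Pi=\frac{(L\xi)\wedge\iota_{L\xi}}{\rho^2},
\]
where $\sigma(V)$ is the symbol of $V$, and
\[
Z=\tfrac12x'-\tfrac14x^2-N+S'+S^2 .
\]
By (\ref{E:rec}), $\alpha_0=\frac x2+\theta$. The matrix $2\rho\,\alpha_{-1}$ has upper left block $Z$ and off-diagonal part $\theta'-x\theta$. Also $2\rho\,\alpha_{-2}=\alpha_{-1}'-\alpha_0\alpha_{-1}-\alpha_{-1}\alpha_0$. Therefore
\[
\widetilde\alpha_0=\frac x2+S,\qquad\widetilde\alpha_{-1}=\frac Z{2\rho},\qquad\widetilde\alpha_{-2}=\frac{(\partial_u-2x)(Z-N)}{4\rho^2}.
\]
With $b=(s+1)(s+2)$, the binomial expansion gives
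\[
\tr\sigma_3(s)=s\rho^{-z}\tr\Big\{-\frac14(\partial_u-2x)(Z-N)+\frac{s+1}2\,\widetilde\alpha_0Z-\frac b6\,\widetilde\alpha_0^3\Big\}.
\]

Let $\langle\cdot\rangle$ be the mean in $\xi$ with respect to $\rho^{-z}d\xi$ at $\lambda=1$. The total mass of this measure is proportional to $J$, so $\langle\phi'\rangle=(\partial_u-H)\langle\phi\rangle+z\langle x\phi\rangle$. The terms $\langle xZ\rangle$ cancel, and we are left with
\begin{equation}\label{E:f3}
f^{(3)}=\tr\Big\{-\frac14(\partial_u-H)\langle Z-N\rangle+\frac{s+1}4\langle xN\rangle+\frac{s+1}2S\langle Z\rangle-\frac b6\big\langle(\tfrac x2+S)^3\big\rangle\Big\}.
\end{equation}
Put $w=\frac1{z(z+2)}$ and $v=\frac w{z+4}$. Since $x'=\rho^{-2}\langle(L'+2L^2)\xi,\xi\rangle-2x^2$, formula (\ref{E:mom}) gives
\begin{gather*}
\langle x\rangle=\frac Hz,\qquad\langle x^2\rangle=w(H^2+2L_2),\qquad\langle x^3\rangle=v(H^3+6HL_2+8L_3),\\
\langle N\rangle=\frac1z\Big(\widehat{L^2}+\frac{L_2}2\Big),\qquad
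\tr\langle xN\rangle=\frac{\eta_0+\eta_1}2\,w\,(HL_2+2L_3),\\
\langle Z\rangle=\frac{H'+2L_2}{2z}-\frac{5w}4(H^2+2L_2)-\langle N\rangle+\widehat{L'}+S^2 .
\end{gather*}
We insert these values and (\ref{E:tr}) into (\ref{E:f3}), use $L_2'=2\tr LL'$, and add (\ref{E:f1}). The result is $f^{(1)}+f^{(3)}=\sum_i\eta_if_i(s)$, where
\begin{align*}
f_0={}&-\frac{H''}{8z}+\Big(\frac1{8z}+\frac{5w}8\Big)HH'+\Big(\frac s8+\frac{5w}4\Big)\tr LL'-\Big(\frac{5w}{16}+\frac{bv}{48}\Big)H^3\\
&+\Big(\frac1{16}+\frac{(s-4)w}8-\frac{bv}8-\frac b{16z}\Big)HL_2+\Big(\frac{(s+1)w}4-\frac{s+1}{8z}-\frac{bv}6\Big)L_3+\frac E{24},\\
f_1={}&-\frac{H''}8+\Big(\frac18+\frac{s+1}{8z}\Big)HH'+\frac{\tr LL'}{2z}-\frac{(s+1)(s+7)w}{16}H^3\\
&+\Big(\frac{1-s^2}{16}-\frac1{4z}-\frac{(s+1)w}8\Big)HL_2+\Big(\frac{(s+1)w}4-\frac{1-s^2}{24}\Big)L_3\\
&+(s+1)\Big(\frac E8-\frac{\tau_YH}{24}\Big),\\
f_2={}&\frac s8(HH'-\tr LL')+\Big(\frac1{16}-\frac b{16z}\Big)H^3+\Big(\frac{s(s+1)}{16z}-\frac1{16}\Big)HL_2+\frac{s+1}{8z}L_3-\frac E8,\\
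f_3={}&\frac{1-s^2}{48}(H^3-3HL_2+2L_3)-\frac{s+1}8E .
\end{align*}

The factor in front of the integral in (\ref{E:c3}) is $\frac1{2\pi^2}\big(1+(\ln2-1)s+O(s^2)\big)$. We therefore put $F_i=f_i(0)$ and $G_i=\partial_sf_i(0)-f_i(0)$. The equation $L'=L^2+K$ gives
\[
H'=L_2+\Ric^M_{mm},\qquad\tr LL'=L_3+\tr KL,\qquad H''=2L_3+2\tr KL+\Ric^M_{mm;m},
\]
where $;m$ is the covariant derivative along $\partial_u$. Substituting these expressions, we obtain the following result.

\begin{theorem}\label{T:four}
Let $\dim M=4$ and $0\leq q\leq3$. With $\eta_i$ as in (\ref{E:eta}),
\[
a_0=\frac1{2\pi^2}\sum_{i=0}^3\eta_i\int_Y\big(F_i\ln2+G_i\big)\,dy,\qquad
\zeta_{Q(0)}(0)+\dim\ker Q(0)=\frac1{2\pi^2}\sum_{i=0}^3\eta_i\int_YF_i\,dy .
\]
Here $F_i$ and $G_i$ are the linear combinations of the invariants in the first column with the following coefficients.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|ccc|cccc}
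&F_0&F_1&F_2=F_3&G_0&G_1&G_2&G_3\\ \hline
\Ric^M_{mm;m}&-\frac1{24}&-\frac18&0&\frac1{18}&\frac18&0&0\\
H\Ric^M_{mm}&\frac1{12}&\frac16&0&-\frac{43}{360}&-\frac5{36}&\frac18&0\\
\tr KL&0&-\frac1{12}&0&\frac{13}{120}&\frac1{36}&-\frac18&0\\
H^3&-\frac{107}{5040}&-\frac7{240}&\frac1{48}&\frac{8471}{264600}&\frac{41}{3600}&-\frac5{72}&-\frac1{48}\\
HL_2&\frac{23}{336}&\frac{11}{80}&-\frac1{16}&-\frac{569}{4410}&-\frac{103}{1200}&\frac5{24}&\frac1{16}\\
L_3&-\frac{71}{2520}&-\frac{13}{120}&\frac1{24}&\frac{3767}{33075}&\frac{109}{1800}&-\frac5{36}&-\frac1{24}\\
E&\frac1{24}&\frac18&-\frac18&-\frac1{24}&0&\frac18&0\\
\tau_YH&0&-\frac1{24}&0&0&0&0&0
\end{array}
\]
\end{theorem}

\noindent{\it Example 6.2} : For the unit ball in $\mathbb R^4$ we have $H=L_2=L_3=E=3$, $\tau_Y=6$ and $\vol(Y)=2\pi^2$. Hence $(F_i)=(\frac1{12},-\frac14,-\frac14,-\frac14)$ and $(G_i)=(-\frac{101}{1260},-\frac{17}{60},-\frac1{24},-\frac18)$, and
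\[
a_0^0=\frac{\ln2}3+\frac{361}{1260},\qquad a_0^1=-\frac{61}{210},\qquad a_0^2=\ln2-\frac3{28},\qquad a_0^3=-\frac{2\ln2}3-\frac{167}{315}.
\]
The alternating sum is $1+2\ln2=\psi(2)-\psi(\frac12)$, as Theorem \ref{T:alt} requires.

The value of $a_0^0$ can be checked against the Dirichlet and Robin determinants of the ball, which were computed with Bessel functions in \cite[Section 4]{BGKE}. In the Robin formula there, we take the parameter $h-1$, remove the lowest eigenvalue $4h+O(h^2)$, and let $h\to0$. With $\zeta_R$ the Riemann zeta function, this gives
\[
\ln\Det{}^*\Delta^0_{\Abs}-\ln\Det\Delta^0_{\Dir}=\tfrac{361}{1260}-\tfrac53\ln2+\big(\tfrac12\ln2\pi-2\zeta_R'(-1)-\zeta_R'(-2)\big).
\]
The last bracket is $\ln\Det{}^*Q(0)$, because $Q(0)$ has the eigenvalues $j\geq0$ with multiplicities $(j+1)^2$. Since $\det\mathcal S=4$, this agrees with (\ref{E:KL}) and the value of $a_0^0$ above.

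\begin{thebibliography}{99}

\bibitem{BGKE} M. Bordag, B. Geyer, K. Kirsten and E. Elizalde, \emph{Zeta function determinant of the Laplace operator on the $D$-dimensional ball}, Comm. Math. Phys. \textbf{179} (1996), 215--234.

\bibitem{BFK} D. Burghelea, L. Friedlander and T. Kappeler, \emph{Meyer--Vietoris type formula for determinants of elliptic differential operators}, J. Funct. Anal. \textbf{107} (1992), 34--65.

\bibitem{Ca} G. Carron, \emph{D\'eterminant relatif et la fonction Xi}, Amer. J. Math. \textbf{124} (2002), 307--352.

\bibitem{Ch} S.-S. Chern, \emph{On the curvatura integra in a Riemannian manifold}, Ann. of Math. \textbf{46} (1945), 674--684.

\bibitem{Gi} P. Gilkey, \emph{Asymptotic Formulae in Spectral Geometry}, Chapman \& Hall/CRC, 2004.

\bibitem{KL1} K. Kirsten and Y. Lee, \emph{The polynomial associated with the BFK-gluing formula of the zeta-determinant on a compact warped product manifold}, J. Geom. Anal. \textbf{28} (2018), 3856--3891.

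\bibitem{KL2} K. Kirsten and Y. Lee, \emph{The BFK-gluing formula and the curvature tensors on a 2-dimensional compact hypersurface}, arXiv:1912.11433.

\bibitem{KL3} K. Kirsten and Y. Lee, \emph{The BFK type gluing formula of zeta-determinants for the Robin boundary condition}, arXiv:2306.17572.

\bibitem{KL} K. Kirsten and Y. Lee, \emph{The zeta-determinant of the Dirichlet-to-Neumann operator of the Steklov problem on forms}, arXiv:2404.14562.

\bibitem{LU} J. M. Lee and G. Uhlmann, \emph{Determining anisotropic real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math. \textbf{42} (1989), 1097--1112.

\bibitem{Le} Y. Lee, \emph{Burghelea--Friedlander--Kappeler's gluing formula for the zeta-determinant and its applications to the adiabatic decompositions of the zeta-determinant and the analytic torsion}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4093--4110.

\bibitem{Li} G. Liu, \emph{Asymptotic expansion of the trace of the heat kernel associated to the Dirichlet-to-Neumann operator}, J. Differential Equations \textbf{259} (2015), 2499--2545.

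\bibitem{Pa} V. K. Patodi, \emph{Curvature and the eigenforms of the Laplace operator}, J. Differential Geom. \textbf{5} (1971), 233--249.

\bibitem{Po} I. Polterovich, \emph{Heat invariants of Riemannian manifolds}, Israel J. Math. \textbf{119} (2000), 239--252.

\bibitem{PS} I. Polterovich and D. A. Sher, \emph{Heat invariants of the Steklov problem}, J. Geom. Anal. \textbf{25} (2015), 924--950.

\bibitem{RS} S. Raulot and A. Savo, \emph{On the first eigenvalue of the Dirichlet-to-Neumann operator on forms}, J. Funct. Anal. \textbf{262} (2012), 889--914.

\bibitem{Se} R. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. \textbf{10} (1967), 288--307.

\bibitem{We} G. Weingart, \emph{A characterization of the heat kernel coefficients}, preprint (2001).

\end{thebibliography}

\end{document}
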